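# Feynman semigroups are normal: a short proof for all masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walther proved that the semigroup of the Lee–Pomeransky polynomial of a Feynman graph with generic momenta is normal in two cases: when every 2-forest contributes a term, and when all masses vanish. We give one short proof of both theorems, using only elementary linear algebra. The same proof covers every distribution of masses, every connected graph, and all Euclidean momenta, generic or not.

## 1. Introduction

### Setting

Let $G=(V,E)$ be a finite connected graph; loops, parallel edges and bridges are allowed. Each edge has a mass $m_e\ge 0$, and $M=\{e: m_e\neq0\}$. Each vertex has a momentum $p_v\in\mathbb C^D$, with $\sum_v p_v=0$ and $p_v=0$ unless $v$ is external. We write $p^2$ for the quadratic form on momenta after Wick rotation.

For any indexed family $z$, write $z(I)=\sum_{i\in I}z_i$. A *2-forest* $F$ is a spanning forest with two components. We put $p(F)=p(X)$, where $X$ is the vertex set of either component; this is well defined up to sign. With $x^I=\prod_{i\in I}x_i$, set

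$$
\mathcal U=\sum_{T}x^{E\setminus T},\qquad
\mathcal F=\mathcal U\sum_{e\in M}m_e^2x_e+\sum_{F}p(F)^2\,x^{E\setminus F},\qquad
\mathcal G=\mathcal U+\mathcal F .
$$

Here and below, $T$ runs over spanning trees and $F$ over 2-forests. The GKZ system of the graph is defined by

$$A=\{(1,a): x^a\text{ occurs in }\mathcal G\}\subset\mathbb Z\times\mathbb Z^E .$$

We say there is *no cancellation* if every monomial that occurs in either of the two summands of $\mathcal F$ occurs in $\mathcal F$. The momenta are *generic* if $p(X)^2\ne0$ for every nonempty proper subset $X$ of the external vertices. These are the kinematic assumptions of [Wa, Hypothesis 1.3], as used in [Wa, Definition 3.2] and restated in [BMT2, §3].

### Previous results

Under these assumptions, Tellander and Helmer [TH] proved that $\mathbb NA$ is normal if all edges are massive, or if all edges are massless and all vertices are external. Walther extended both results. For graphs without loops, bridges or cut vertices, he proved normality

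1. if every 2-forest monomial $x^{E\setminus F}$ occurs in $\mathcal G$ [Wa, Theorem 4.3];
2. if all masses are zero [Wa, Theorem 4.9].

His proof of (1) starts from the massive theorem of [TH] and adds an exchange argument by cases. That theorem in turn rests on the Gelfand–Goresky–MacPherson–Serganova theorem on edges of matroid polytopes, Howard's theorem on edge-unimodular polytopes, and a lemma identifying lattice points with monomials. His proof of (2) verifies the exchange axiom for a matroid of 2-forests, then uses the same two polytope theorems and Tsuchiya's theorem on Cayley sums. For general masses he proves saturation in degree one [Wa, Proposition 4.10].

Later work classifies normality for one-loop graphs [DHPT] and studies their Cohen–Macaulayness [MT]. The summary in [BMT2, §3] lists (1) and (2) as the most general cases for arbitrary loop number. I know of no simpler published proof of them.

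### The result

**Theorem.** *Let $G$ be any connected graph with any masses. Assume that there is no cancellation and that at least one of the following holds:*

- **(a)** *for all $X\subseteq V$, $p(X)^2=0$ implies $p(X)=0$;*
- **(b)** *every 2-forest monomial $x^{E\setminus F}$ occurs in $\mathcal G$.*

*Then*
$$\mathbb NA=\mathbb R_{\ge0}A\cap(\mathbb Z\times\mathbb Z^E).$$
*Consequently $\mathbb K[\mathbb NA]$ is normal and Cohen–Macaulay for every field $\mathbb K$.*

Case (b) contains (1). Generic momenta satisfy (a), so case (a) contains (2), and it also settles the case of general masses left open in [Wa]. For real Euclidean momenta, both (a) and the absence of cancellation are automatic.

The proof of saturation is self-contained and uses none of the results listed above. As in [Wa], the last sentence of the theorem follows from Hochster's theorem [Ho]: if an affine semigroup is saturated in the group it generates, then its semigroup ring over any field is normal and Cohen–Macaulay.

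The new step is Lemma 1. It shows that the monomials of $\mathcal G$ are the coloured bases of one vector configuration, and that a mass merely gives one particular vector an additional colour. Trees, 2-forests and squared variables can then be treated together.

The other ingredients are classical. Describing Symanzik polynomials through the linear algebra of momentum flows is standard; see [Pa] and [Na], the latter of which also uses the homogenizing coordinate below. Lemma 2 is Rado's theorem [Ra]. Its proof by deletion, and the use of $k$ copies in Lemma 3, come from transversal theory and matroid union; see [We]. Lemma 3 is a linear instance of integer decomposition for matroids and polymatroids [Ed, Wh, HH]. All three lemmas are proved in full.

## 2. Proof of the theorem

### Listing the monomials

We first replace the momenta by a real vector $w\in\mathbb R^V$ with $w(V)=0$.

- In case (a), choose a real-linear map $\lambda:\mathbb C^D\to\mathbb R$ that vanishes on none of the finitely many nonzero vectors $p(X)$, and put $w_v=\lambda(p_v)$. Then $w(X)\ne0$ exactly when $p(X)^2\neq0$.
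- In case (b), put $w_v=1-|V|$ at one vertex and $w_v=1$ at all others. Then $w(F)\neq0$ for every 2-forest $F$.

Add a new index $0$, and put $\hat E=E\sqcup\{0\}$ and $r=|E|-|V|+2$. The polynomial $x_0\,\mathcal U+\mathcal F$ is homogeneous of degree $r$. Since there is no cancellation, in both cases its monomials are exactly

$$
x_i\,x^{E\setminus T}\quad(i\in M\cup\{0\})
\qquad\text{and}\qquad
x^{E\setminus F}\quad(w(F)\ne0). \tag{$*$}
$$

Let $S\subset\mathbb N^{\hat E}$ be the set of their exponent vectors.

### The monomials are coloured bases

Suppose we are given finite subsets $Q_i$ $(i\in\hat E)$ of a vector space $W$. A *coloured basis* is a basis of $W$ in which each vector $u$ has been assigned a colour $i$ with $u\in Q_i$. Colours may repeat. Its *content* is the element of $\mathbb N^{\hat E}$ that counts the vectors of each colour.

**Lemma 1.** *There are an $r$-dimensional real vector space $W$ and finite sets $Q_i\subset W$ $(i\in\hat E)$ such that $S$ is the set of contents of coloured bases.*

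*Proof.* Orient the edges. Let $b_e\in\mathbb R^V$ be the incidence vector of $e$, head minus tail, and let $b_0=w$. For $\gamma\subseteq E$, the vectors $b_e$ $(e\in\gamma)$ span the vectors that sum to zero on each component of $(V,\gamma)$, and they are independent exactly when $\gamma$ is a forest. Thus the $b_i$ span $Z=\{y\in\mathbb R^V:y(V)=0\}$. Moreover, $(b_i)_{i\in C}$ is a basis of $Z$ exactly when $C=T$, or $C=F\cup\{0\}$ with $w(F)\neq0$.

Let
$$H=\Big\{\varphi\in\mathbb R^{\hat E}:\sum_i\varphi_ib_i=0\Big\}.$$
Its dimension is $(|E|+1)-(|V|-1)=r$. Let $W=H^*$, and let $q_i\in W$ be the coordinate function $\varphi\mapsto\varphi_i$.

The family $(q_i)_{i\in B}$ is a basis of $W$ if and only if every choice of $(\varphi_i)_{i\in B}$ extends uniquely to an element of $H$. Existence of the extensions says that $(b_i)_{i\notin B}$ spans $Z$, and uniqueness says that it is independent. So the bases of $W$ among the $q_i$ are indexed by the complements of the sets $C$ above:

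$$B=\{0\}\cup(E\setminus T),\qquad\text{or}\qquad B=E\setminus F\ \text{ with } w(F)\ne0 .$$

Now put
$$Q_i=\{q_i,q_0\}\ \text{ for } i\in M,\qquad Q_i=\{q_i\}\ \text{ for } i\in\hat E\setminus M.$$
The coloured bases are obtained by choosing such a set $B$, giving $q_e$ the colour $e$ for each edge $e\in B$, and, if $0\in B$, giving $q_0$ any colour in $M\cup\{0\}$. Their contents are exactly the exponents in $(*)$. ∎

### Decomposing into coloured bases

Write $\operatorname{rk}$ for the dimension of the span. For a family of sets $(Y_j)$, write $Y_J=\bigcup_{j\in J}Y_j$.

**Lemma 2 (Rado).** *Let $Y_1,\dots,Y_n$ be finite subsets of a vector space with $\operatorname{rk}Y_J\ge|J|$ for all $J\subseteq\{1,\dots,n\}$. Then there are linearly independent vectors $y_1,\dots,y_n$ with $y_j\in Y_j$.*

*Proof.* Delete elements from the sets for as long as the hypothesis remains true. No set becomes empty. If all are now singletons, the hypothesis for $J=\{1,\dots,n\}$ is the conclusion.

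Otherwise, say $Y_1$ contains $y\ne y'$. Neither can be deleted, so there are $J,J'\subseteq\{2,\dots,n\}$ such that
$$R=(Y_1\setminus\{y\})\cup Y_J,\qquad R'=(Y_1\setminus\{y'\})\cup Y_{J'}$$
have ranks at most $|J|$ and $|J'|$. Now $R\cup R'=Y_1\cup Y_{J\cup J'}$ and $R\cap R'\supseteq Y_{J\cap J'}$. The dimension formula for a sum of subspaces gives

$$
|J|+|J'|\ \ge\ \operatorname{rk}R+\operatorname{rk}R'\ \ge\ \operatorname{rk}(R\cup R')+\operatorname{rk}(R\cap R')\ \ge\ 1+|J\cup J'|+|J\cap J'|,
$$

a contradiction. ∎

**Lemma 3.** *Let $W$ and $Q_i$ be as in Lemma 1, and let $k\in\mathbb N$. If $z\in\mathbb N^{\hat E}$ satisfies*

$$
z(\hat E)=kr,\qquad z(I)\le k\operatorname{rk}Q_I\quad\text{for all } I\subseteq\hat E, \tag{$P_k$}
$$

*then $z$ is a sum of $k$ elements of $S$.*

*Proof.* In $W^{\oplus k}$, let $\tilde Q_i$ be the union of $k$ copies of $Q_i$, one in each summand. Form a list of $kr$ sets by taking $\tilde Q_i$ exactly $z_i$ times. A sublist whose set of indices $i$ is $I$ has at most $z(I)$ members, and its union has rank $k\operatorname{rk}Q_I\ge z(I)$.

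Lemma 2 therefore selects $kr$ independent vectors, one from each set in the list. Give the colour $i$ to the $z_i$ vectors selected from the copies of $\tilde Q_i$. Each selected vector lies in one of the $k$ summands. By independence each summand contains at most $r$ of them, hence exactly $r$. We have obtained $k$ coloured bases of $W$ whose contents add up to $z$. By Lemma 1, these contents lie in $S$. ∎

### Conclusion

Every $s\in S$ satisfies $(P_1)$, because the vectors of a coloured basis with colours in $I$ are independent and lie in $Q_I$.

Let $(k,a)$ be an integer point of $\mathbb R_{\ge0}A$. The linear map $(k,a)\mapsto(kr-a(E),\,a)$ sends $A$ onto $S$. So the integer vector $z=(kr-a(E),\,a)$ is a nonnegative combination of elements of $S$, with coefficients summing to $k$. Hence $z$ is nonnegative and satisfies $(P_k)$.

By Lemma 3, $z$ is a sum of $k$ elements of $S$. Forgetting coordinate $0$ expresses $a$ as a sum of $k$ exponents of $\mathcal G$, so $(k,a)\in\mathbb NA$. The reverse inclusion is trivial. This proves the theorem. ∎

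## 3. Examples and by-products

Nothing in this section is needed for the theorem.

**Examples.** Take the bubble graph with edges $1,2$, generic momentum, and $M=\{1\}$. Then $q_0,q_1,q_2$ are pairwise independent vectors in a plane, and $q_0$ may have colour $0$ or $1$. The three bases give the following monomials.

| Basis | Monomials |
|---|---|
| $q_0,q_1$ | $x_0x_1,\ x_1^2$ |
| $q_0,q_2$ | $x_0x_2,\ x_1x_2$ |
| $q_1,q_2$ | $x_1x_2$ |

These are the monomials of $(x_0+m_1^2x_1)(x_1+x_2)+p^2x_1x_2$.

A graph covered by the theorem but by neither (1) nor (2) is $K_4$ minus an edge, with the two vertices of degree two external and only the central edge massive. The no-cancellation hypothesis cannot be dropped, as the bubble with two massive edges shows [Wa, §5].

The proof also determines the Newton polytopes. Recall that an *integral generalized permutahedron* is a polytope
$$\{z\in\mathbb R^N: z(N)=\rho(N),\ z(I)\le\rho(I)\text{ for all } I\subseteq N\},$$
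where $\rho$ is an integer-valued submodular function on the subsets of a finite set $N$, with $\rho(\emptyset)=0$.

For $\gamma\subseteq E$, let $L(\gamma)$ be the number of independent cycles of $(V,\gamma)$. Put $\delta(\gamma)=1$ if $M\subseteq\gamma$ and every component of $(V,\gamma)$ has total momentum zero. Put $\delta(\gamma)=0$ otherwise.

**Corollary.** *Under the hypotheses of the theorem:*

1. *The Newton polytope of $x_0\,\mathcal U+\mathcal F$ is an integral generalized permutahedron, and its set of lattice points is $S$.*
2. *The Newton polytope of $\mathcal G$ has a regular unimodular triangulation whose vertices are exponents of $\mathcal G$.*
3. *In case (a), if $\mathcal F\neq0$, the Newton polytope of $\mathcal F$ is the generalized permutahedron*
$$\{a\in\mathbb R^E: a(E)=r,\ \ a(\gamma)\ge L(\gamma)+\delta(\gamma)\text{ for all }\gamma\subseteq E\}.$$

*Proof.* (1) The function $\rho(I)=\operatorname{rk}Q_I$ is monotone and submodular, and $\rho(\hat E)=r$. So $(P_1)$ defines an integral generalized permutahedron $P\supseteq S$. Its points are nonnegative, since $z_i=r-z(\hat E\setminus\{i\})\ge0$. If $z$ is a vertex of $P$, choose $k\ge1$ with $kz$ integral. Lemma 3 applied to $kz$ shows that $z\in\operatorname{conv}S$. Hence $P=\operatorname{conv}S$. Lemma 3 with $k=1$ identifies the lattice points.

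(2) Backman and Liu [BL] proved that every integral generalized permutahedron has a regular unimodular triangulation. Apply this to $P$. Forgetting coordinate $0$ is a lattice-preserving affine isomorphism from the hyperplane $z(\hat E)=r$ to $\mathbb R^E$, and it carries $S$ to the exponents of $\mathcal G$.

(3) The Newton polytope of $\mathcal F$ is the nonempty face $z_0=0$ of $P$. By monotonicity of $\rho$, this face is defined by $a(E)=r$ and $a(I)\le\rho(I)$ for $I\subseteq E$. In particular $\rho(E)=r$, and the face is a generalized permutahedron. Its inequalities can be written as $a(\gamma)\ge r-\rho(E\setminus\gamma)$.

The right side is the dimension of the subspace of $H$ annihilated by $Q_{E\setminus\gamma}$. If $M\not\subseteq\gamma$, this subspace consists of the linear relations among $(b_e)_{e\in\gamma}$ and has dimension $L(\gamma)$. If $M\subseteq\gamma$, it consists of the relations among these vectors and $w$. Its dimension is then $L(\gamma)+1$ if $w$ sums to zero on every component of $(V,\gamma)$, and $L(\gamma)$ otherwise. Since $w(X)=0$ exactly when $p(X)=0$, the dimension is always $L(\gamma)+\delta(\gamma)$. ∎

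Under our hypotheses, part 2 confirms the conjecture on unimodular triangulations proposed by Klausen [Kl] and recalled in [TH]. For generic Euclidean kinematics, part 3 is due to Schultka [Sc]. That the polytope remains a generalized permutahedron for exceptional Euclidean kinematics was conjectured in [BMT1, Conjecture 3.7].
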